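\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\fX}{\mathfrak X}
\newcommand{\rH}{\mathrm H}
\newcommand{\ii}{\mathbf i}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

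\begin{document}

\title{Irreducibility and Howe Duality for the Theta Lifts from $GL_1$ to the Loop Group of $SL_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The basic theorem of the local theta correspondence is Howe duality \cite{H}: a nonzero lift of an irreducible representation has a unique irreducible quotient, and this quotient determines the representation. For loop groups, a Weil representation was constructed by Zhu \cite{Z}. The pair $(GL_1,GL_n)$ over $\R((t))$ was studied by Dai and Zhu \cite{DZ}. Their main theorem gives, for each $\lambda\in\C^*$, an action of a central extension $G$ of $SL_n(\R((t)))$, and of its affine Lie algebra, on a space $\cS_\lambda$ of Schwartz functions. They view certain spaces of coinvariants of $\cS_\lambda$ as theta lifts of characters, but do not decide whether these are irreducible or distinct. In this paper we determine all irreducible quotients of $\cS_\lambda$ for $n\ge3$, and we show that Howe duality holds for this pair exactly when $n\ge 3$.

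Two simpler situations indicate what to expect. Over $\R$, the lift of a character of $\R^*$ is dual to a space of homogeneous distributions on $\R^n$. For infinitely many characters it is reducible, because the polynomials and the derivatives of the delta function form invariant subspaces.

The second situation is algebraic. The Fock module of $n$ pairs of bosonic fields is a $\widehat{\mathfrak{gl}}_n$-module of level $-1$ \cite{FF}. Adamovi\'c and Per\v se \cite{AP} proved that its charge components are irreducible for $n\ge3$. For $n=2$ they are not \cite{KW}.

The loop group follows the second pattern. Let $R=\R[[t]]$ and $\nu(a)=|a(0)|$ for $a\in R^*$. All the spaces $\cS_\lambda$ lie in one space $\cS$, on which $R^*$ acts and commutes with $G$. Let $\Theta(\chi)$ be the Hausdorff space of $\chi$-coinvariants of $\cS$. It is nonzero exactly when $\chi$ is continuous, of finite conductor, and unitary on $1+tR$. For such $\chi$ we prove the following (Theorems \ref{onto}, \ref{main} and \ref{two}).
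\begin{itemize}
\item $\Theta(\chi)$ is a quotient of every $\cS_\lambda$.
\item If $n\ge3$, every $\Theta(\chi)$ is topologically irreducible, and $\Theta(\chi)\cong\Theta(\chi')$ if and only if $\chi'\in\chi\nu^{n\Z}$. Every irreducible quotient of $\cS$ or of $\cS_\lambda$ is one of these; no admissibility is assumed. The lift in the opposite direction, $\Hom_G(\cS,\Theta(\chi))$, is an irreducible module for loop $GL_1$ and its Heisenberg algebra.
\item If $n=2$, then $\Theta(\chi)$ is irreducible unless $\chi(a)=a(0)^k$ or $\chi(a)=a(0)^k\operatorname{sgn}a(0)$ with $k\in\Z$. For these characters it is a direct sum of two nonzero subrepresentations, so Howe duality fails.
\end{itemize}
We do not decompose these two summands further, and we do not treat the pairs $(GL_m,GL_n)$ with $m\ge2$.

Earlier work on theta lifting for loop groups is global: it concerns the Siegel--Weil formula \cite{GZ}, the tower property \cite{LZ}, and lifts of cusp forms for $(GL_n,GL_n)$ \cite{CZ}. The space $\cS$ is not new. It goes back to Kapranov \cite{Kap}, appears in \cite{GK,OP}, and is identified with the Weil representation in \cite{CZ}. We know of no earlier irreducibility or duality theorem for the lifts $\Theta(\chi)$. The closest result is the theorem of \cite{AP}, which concerns a subspace of countable dimension in the dual of $\cS$.

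We use the mixed model of the classical theory, in which a root subgroup acts by multiplication operators. The main point is that the distributions supported where these operators are nondegenerate, which we call regular, generate the dual of $\Theta(\chi)$. Section 2 sets up the representations and states the theorems. Section 3 describes the regular vectors, and Section 4 proves that they generate. Section 5 contains a Tauberian lemma. Sections 6 and 7 treat $n\ge3$ and $n=2$.

\section{The Representations and Their Theta Lifts}

Throughout, $n\ge2$, $F=\R((t))$, $R=\R[[t]]$ and $\ii=\sqrt{-1}$. We write $a_i$ for the coefficient of $t^i$ in $a\in F$.

We recall the construction of \cite[Section 2]{DZ}. Consider the functions on $F^n/R^n$ that are Schwartz on each finite dimensional subspace. For a nonsingular matrix $g$ over $R$ and a Haar measure $\mu$ on $g^{-1}R^n/R^n$, put
\begin{equation}\label{pi}
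\pi(g,\mu)f(x)=\int_{g^{-1}R^n/R^n}f(g^{-1}x+y)\,d\mu(y).
\end{equation}
Let $\pi_t$ be this operator for $g=tI_n$ and Lebesgue measure, and let $\cS_\lambda=\ker(\pi_t-\lambda)$. The operator \eqref{pi} commutes with $\pi_t$ when $\det g$ has leading coefficient $\pm1$. On $\cS_\lambda$ the operators $\pi_t^{-k}\pi(t^kg,\mu)$, for $g\in SL_n(F)$ and $k$ large, give a representation of a central extension $G$ of $SL_n(F)$ by $\R_{>0}$ \cite[Theorem 2.4]{DZ}.

The same operators act termwise on
\[
\cS=\{(f_k)_{k\ge0}\mid \pi_tf_{k+1}=f_k\},
\]
where $\pi_t$ is invertible and has $\cS_\lambda$ as its $\lambda$-eigenspace. The group $R^*$ acts on $\cS$ by $(\pi(a)f)_k(x)=|a_0|^{-nk}f_k(a^{-1}x)$.

Let $V_K=t^{-K}R^n/t^KR^n$, with coordinates $x^u_i$ for $1\le u\le n$ and $-K\le i<K$. Restricting $f_K(t^{-K}x)$ to $V_K$ identifies $\cS$ with the nuclear Fr\'echet space $\varprojlim\cS(V_K)$. Its strong dual is
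\[
\cD=\bigcup_K\cS'(V_K),
\]
where $\eta\in\cS'(V_K)$ is identified with $\delta(x_{-K-1})\otimes\eta\otimes1(x_K)$. We let the groups act on $\cD$ contragrediently. A \emph{submodule} is a closed $G$-invariant subspace, \emph{irreducible} refers to such subspaces, and $\Hom_G$ consists of continuous maps.

We use the following facts about DFS spaces, the strong duals of Fr\'echet--Schwartz spaces \cite{Ko,MV}. They are reflexive and satisfy the open mapping theorem. The class is stable under closed subspaces, Hausdorff quotients and countable direct sums. Closed subspaces and Hausdorff quotients are dual to each other. Every bounded subset of $\cD$ is bounded in some $\cS'(V_K)$.

The operators $x^u_i$ and $\partial^u_i=\partial/\partial x^u_i$ act on $\cD$. The space $\cS'(V_K)$ is the common kernel of the $x^u_i$ with $i<-K$ and the $\partial^u_i$ with $i\ge K$.

\begin{lemma}\label{schur}
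A continuous operator on $\cD$ that commutes with all $x^u_i$ and $\partial^u_i$ is a scalar.
\end{lemma}

\begin{proof}
It preserves each $\cS'(V_K)$. There the Gaussian spans the common kernel of the $\partial^u_i+x^u_i$, so it is an eigenvector. The Hermite functions are then eigenvectors with the same eigenvalue, and their span is dense.
\end{proof}

By \eqref{pi}, a lift of $g\in SL_n(F)$ conjugates linear forms and constant vector fields as the substitution $\eta(x)\mapsto\eta(g^{-1}x)$ does. By Lemma \ref{schur}, this property determines the operator up to a scalar. Scalars affect neither submodules nor intertwining maps, so we may use any operator with this property. For $g\in GL_n(R)$ we use $\eta\mapsto|\det g(0)|^{-K}\eta(g^{-1}x)$ on $\cS'(V_K)$. The matrices $\diag(t^{k_1},\dots,t^{k_n})$ act by shifting the variables. Let $T$ be the shift given by $tI_n$. The transpose of $\pi_t$ is $T^{-1}$.

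The operators
\[
E_{uv}(m)=-\sum_{i\in\Z}\no{x^v_{i-m}\partial^u_i},\qquad J_m=\sum_uE_{uu}(m)
\]
give an action of $\widehat{\mathfrak{gl}}_n$ of level $-1$ on $\cD$ \cite{FF}. Here $\no{x^u_i\partial^u_i}$ is $x^u_i\partial^u_i$ for $i\ge0$ and $\partial^u_ix^u_i$ for $i<0$. For $u\ne v$, $E_{uv}(m)$ generates the group $1+\R t^mE_{uv}$. Hence $\widehat{\mathfrak{sl}}_n$ preserves submodules and commutes with $G$-maps. For $m\ge0$, $J_m$ generates $\exp(\R t^m)\subset R^*$.

The operators $T$, $J_m$ and $a\in R^*$ commute with $G$. Indeed, by Lemma \ref{schur} their commutators with $g$ are scalars, and these define characters of the perfect group $SL_n(F)$. Among themselves they satisfy
\begin{equation}\label{heis}
[J_m,J_l]=-nm\,\delta_{m+l,0},\qquad [J_m,T]=n\,\delta_{m,0}T,\qquad aT=\nu(a)^nTa,
\end{equation}
where $\nu(a)=|a_0|$. Put
\[
\cH_0=\C[J_{-1},J_{-2},\dots],\qquad \cH=\cH_0[T,T^{-1}].
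\]

Write $a\in R^*$ as $a_0\exp(\sum_{m\ge1}u_mt^m)$. Let $\fX$ be the group of characters
\begin{equation}\label{chi}
\chi(a)=(\operatorname{sgn}a_0)^\epsilon\,|a_0|^{-c_0}\exp\Big(-\sum_{m\ge1}c_mu_m\Big),
\end{equation}
where $\epsilon\in\{0,1\}$, $c_0\in\C$, and the $c_m$ with $m\ge1$ are purely imaginary and almost all zero. We call $\chi$ \emph{integral} if $c_0\in\Z$ and $c_m=0$ for all $m\ge1$.

Let $\Theta(\chi)$ be the quotient of $\cS$ by the closed span of the vectors $\pi(a)f-\chi(a)f$. Its dual is
\[
\cD^\chi=\{\eta\in\cD\mid a\eta=\chi(a)^{-1}\eta\ \text{ for all }a\in R^*\},
\]
on which $J_m=c_m$ for $m\ge0$. Characters outside $\fX$ give zero, because a matrix coefficient of $R^*$ on $\cS'(V_K)$ is continuous, is invariant under $1+t^{2K}R$, and grows polynomially in the $u_m$.

\begin{lemma}\label{fock}
Let $\chi\in\fX$ and $0\ne p\in\cH$. There is a polynomial $q$ in $T^{\pm1}$ and the $J_m$, $m\ge0$, with $qp=1$ on $\cD^\chi$. If $p\in\cH_0$, only the $J_m$ with $m>0$ are needed. For $0\ne\eta\in\cD^\chi$, we have $p\eta\in\cD^{\chi'}$ if and only if $p\in\C T^k$ and $\chi'=\chi\nu^{-nk}$ for some $k$.
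\end{lemma}

\begin{proof}
By \eqref{heis}, applying $J_m-c_m$ to $p\eta$ amounts to applying $-nm\,\partial/\partial J_{-m}$ to $p$ if $m>0$, and $nT\,\partial/\partial T$ if $m=0$. All the assertions follow.
\end{proof}

\begin{theorem}\label{onto}
For all $\lambda\in\C^*$ and $\chi\in\fX$, the natural map $\cS_\lambda\to\Theta(\chi)$ is surjective.
\end{theorem}

\begin{proof}
Choose a topological decomposition $\cS'(\R^n)=\C\delta\oplus\C1\oplus W$, and apply it to each vector variable $x_i$. Then $\cD$ is a direct sum indexed by the two-sided infinite words in $\delta,1,W$ that begin with $\cdots\delta\delta$ and end with $11\cdots$. Each $\cS'(V_K)$ involves finitely many words, and $T$ permutes the words freely. So $\cD=\bigoplus_{k\in\Z}T^k\cD_0$ topologically, for a suitable closed subspace $\cD_0$.

Regard $\eta\in\cD$ as a Laurent polynomial in $T$ with coefficients in $\cD_0$, and let $\eta[\mu]$ be its value at $T=\mu$. Take $\mu=\lambda^{-1}$ and $\tau=T-\mu$. Then $\tau$ is injective with closed range, and
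\begin{equation}\label{duallambda}
\cS_\lambda'=\cD/\tau\cD\cong\cD_0 .
\end{equation}

A map of Fr\'echet spaces is surjective if its transpose pulls bounded sets back to bounded sets \cite[26.1]{MV}. So let $\eta$ run through a subset of $\cD^\chi$ on which $\eta[\mu]$ is bounded. For real $a>0$ we have $a(T-\mu)\cD=(T-a^{-n}\mu)\cD$ by \eqref{heis}. Hence
\[
\eta[a^{-n}\mu]=\chi(a)\,\big(a\cdot\eta[\mu]\big)[a^{-n}\mu].
\]
The vectors $\eta[\mu]$ are bounded by one Schwartz seminorm on one $V_K$. So the right side lies in $\max(a,a^{-1})^k\,\mathcal B$, for an integer $k$ and a bounded set $\mathcal B\subset\cD_0$ independent of $a$ and $\eta$. The Laurent polynomials $\eta$ therefore have bounded degree. By interpolation they form a bounded set.
\end{proof}

We can now state the main results.

\begin{theorem}\label{main}
Let $n\ge3$, $\lambda\in\C^*$ and $\chi,\chi'\in\fX$.
\begin{enumerate}
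\item $\Theta(\chi)$ is nonzero and irreducible.
\item $\Hom_G(\Theta(\chi),\Theta(\chi'))$ is one dimensional if $\chi'\in\chi\nu^{n\Z}$, and is zero otherwise.
\item Sending $p$ to the transpose of $p|_{\cD^\chi}$ gives isomorphisms
\[
\cH\cong\Hom_G(\cS,\Theta(\chi)),\qquad \cH_0\cong\Hom_G(\cS_\lambda,\Theta(\chi)).
\]
Every nonzero map in these spaces is surjective.
\item Every proper submodule of $\cS$ or of $\cS_\lambda$ lies in the kernel of such a surjection, for some $\chi$. Thus the irreducible quotients of either space are, up to isomorphism, exactly the $\Theta(\chi)$ with $\chi\in\fX/\nu^{n\Z}$.
\end{enumerate}
\end{theorem}

By Lemma \ref{fock}, the space $\cH$ in (3) is irreducible under $T^{\pm1}$, $R^*$ and the $J_m$, and as such a module it determines $\chi$ modulo $\nu^{n\Z}$. So the theorem is Howe duality, with irreducible lifts in both directions.

\begin{theorem}\label{two}
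Let $n=2$ and $\chi\in\fX$. If $\chi$ is not integral, then $\Theta(\chi)$ is nonzero and irreducible. If $\chi$ is integral, then $\Theta(\chi)$ is the direct sum of two nonzero submodules. For non-integral $\chi,\chi'$, the space $\Hom_G(\Theta(\chi),\Theta(\chi'))$ is one dimensional if $\chi'\in\chi^{\pm1}\nu^{2\Z}$, and is zero otherwise.
\end{theorem}

The coinvariants in \cite{DZ} are taken only for the group $\pm t^\Z(1+tR)$. Consider the character of this group that sends $t$ to $\lambda$ and agrees with $\chi$ on $\pm(1+tR)$. By Theorem \ref{onto}, the corresponding coinvariants of $\cS_\lambda$ map onto $\Theta(\chi\nu^s)$ for every $s\in\C$. They therefore have uncountably many inequivalent irreducible quotients.

\section{Regular Vectors}

Apply the Fourier transform in $x^1$, with kernel $\exp(-2\pi\ii\Res(\xi x^1))$ and $\xi\in t^{-K}R/t^KR$. It exchanges $\delta$ and $1$, so it is compatible with increasing $K$. From now on we regard $\cD$ as a space of distributions in $(\xi,x^2,\dots,x^n)$, and we write
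\[
x=x^2,\qquad y=\xi x .
\]
The operator $\partial^1_i$ becomes $2\pi\ii\,\xi_{-1-i}$, and $\diag(a_1,\dots,a_n)$ moves the point $(\xi,x^2,\dots,x^n)$ to $(\xi/a_1,a_2x^2,\dots,a_nx^n)$. For $b\in F$ and $k\ge2$,
\begin{equation}\label{mult}
1+bE_{1k}\quad\text{acts as multiplication by}\quad\exp(-2\pi\ii\Res(b\,\xi x^k)).
\end{equation}
This makes sense because each coefficient of $\xi x^k$ acts on $\cS'(V_K)$ as a polynomial in finitely many variables. In particular $E_{12}(m)=-2\pi\ii\,y_{-m-1}$. By Fourier inversion, multiplication by a test function of finitely many coefficients of the $\xi x^k$ preserves submodules and commutes with $G$-maps, $T$ and the $J_m$.

The \emph{support} of $\eta\in\cS'(V_K)$ will mean the preimage of its usual support in $t^{-K}R^n$. It does not depend on $K$. Since $\eta$ has finite order, a polynomial acts nilpotently on $\eta$ if and only if it vanishes on the support.

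Let $\cR_j$ be the space of $\eta$ on which all $y_i$ with $i<j$ act nilpotently, and which satisfy $\eta=\kappa(y_j)\eta$ for some $\kappa\in C_c^\infty(\R^*)$. We call its elements \emph{regular}. Let $\cE_{\alpha,\beta}$ consist of the vectors supported in $\{\xi\in t^\alpha R,\ x\in t^\beta R\}$, and put $\cR_{\alpha,\beta}=\cR_{\alpha+\beta}\cap\cE_{\alpha,\beta}$. These spaces are stable under $R^*$ and under all coordinates and partial derivatives.

On the support of $\eta\in\cR_j$, the function $\xi_\alpha x_{j-\alpha}/y_j$ is $1$ where $\xi$ has order $\alpha$, and is $0$ elsewhere. Taking generalized eigenspaces of these commuting operators gives
\begin{equation}\label{dec}
\cR_j=\bigoplus_{\alpha+\beta=j}\cR_{\alpha,\beta},\qquad T\cR_{\alpha,\beta}=\cR_{\alpha-1,\beta+1}.
\end{equation}
Let $\cR^0_j\subset\cR_j$ and $\cR^0_{\alpha,\beta}\subset\cR_{\alpha,\beta}$ be the subspaces killed by the $y_i$ with $i<j=\alpha+\beta$. Let $\cP_{\alpha,\beta}\subset\cR_{\alpha,\beta}$ be the subspace killed by the $\xi_i$ with $i<\alpha$ and the $x_i$ with $i<\beta$. We call its elements \emph{pure}, and write $\cP=\cP_{0,0}$.

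On $\cR_{\alpha,\beta}$ the operators $\xi_\alpha$ and $x_\beta$ are invertible. The lower coefficients are locally nilpotent, and almost all of them kill any given vector. So the series $\xi(z)=\sum\xi_iz^i$ and $x(z)=\sum x_iz^i$ are invertible. Put
\[
A(z)=\frac{\xi'(z)}{\xi(z)},\qquad B(z)=\frac{x'(z)}{x(z)},\qquad C(z)=A(z)+B(z)=\frac{y'(z)}{y(z)},
\]
with $A(z)=\sum A_mz^{-m-1}$, and likewise for $B$ and $C$. These modes commute with each other.

The series $\xi(z)$ is the product of $\sum_{i\ge\alpha}\xi_iz^i$ and a factor $1+(\text{nilpotent})$, and similarly for $x(z)$. Hence $A_0=\alpha$ and $B_0=\beta$, the modes with $m>0$ are locally nilpotent, and almost all of these kill a given vector. Comparing the lowest terms in $x'(z)\eta=B(z)x(z)\eta$ shows that the $B_m$, $m>0$, kill $\eta$ if and only if the $x_i$, $i<\beta$, do. The same holds for $A$ and $C$. Thus $\cR_j^0$ is the common kernel of the $C_m$, and $\cP_{\alpha,\beta}$ is that of the $A_m$ and $B_m$, for $m>0$.

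For $h=\diag(h_1,\dots,h_n)$ and $h(m)=\sum h_uE_{uu}(m)$ we have $[h(m),\xi(z)]=h_1z^m\xi(z)$ and $[h(m),x(z)]=-h_2z^mx(z)$. Therefore
\begin{equation}\label{hAB}
[h(m),A_l]=h_1m\,\delta_{m+l,0},\qquad [h(m),B_l]=-h_2m\,\delta_{m+l,0}.
\end{equation}

We will use the algebraic Stone--von Neumann theorem in the following form. Suppose that operators $P_i,Q_i$ on a space $W$ satisfy $[P_i,P_k]=[Q_i,Q_k]=0$ and $[P_i,Q_k]=\delta_{ik}$. Suppose that the $P_i$ are locally nilpotent and that almost all of them kill any given vector. Then
\begin{equation}\label{SvN}
W=\C[Q_1,Q_2,\dots]\otimes\bigcap_i\ker P_i .
\end{equation}
This follows by treating one pair at a time, with the projection $\sum_k(-Q)^kP^k/k!$ onto $\ker P$.

\begin{lemma}\label{regular}
\begin{enumerate}
\item For every submodule $N\subset\cD$, the space $N\cap\cR_j$ is stable under the $C_m$. If $N\ne0$, then $N\cap\cR^0_j\ne0$ for some $j$.
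\item $\cR^0_{0,0}=\cH_0\otimes\cP$ and $\cR^0_0=\cH\otimes\cP$.
\item If $n\ge3$, then $\cR_{\alpha,\beta}\cap\cD^\chi$ is generated by $\cP_{\alpha,\beta}\cap\cD^\chi$ under $\widehat{\mathfrak{sl}}_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On a given vector, $C_m$ acts as a polynomial in the $y_i$ and $y_j^{-1}$, and $y_j^{-1}$ acts as a test function of $y_j$. This gives the first claim. Let $0\ne\eta\in N$. Its support is stable under translation by some $t^KR^n$, so $y$ does not vanish on it. Let $j$ be the least order of $y$ on the support. Then $\kappa(y_j)\eta$ is a nonzero vector of $N\cap\cR_j$ for a suitable $\kappa$. A suitable monomial in the $C_m$, $m>0$, takes it to a nonzero vector of $\cR_j^0$.

(2) By \eqref{hAB}, the $J_l$ commute with the $C_m$. Apply \eqref{SvN} to $\cR^0_{0,0}$, with the pairs $(A_m,J_{-m})$ for $m>0$, suitably normalized. Then use \eqref{dec}.

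(3) Apply \eqref{SvN} to $\cR_{\alpha,\beta}$ with the pairs $(A_m,(E_{11}-E_{33})(-m))$ and $(B_m,(E_{22}-E_{33})(-m))$. The second members commute with $R^*$, so $R^*$ acts only on the factor $\cP_{\alpha,\beta}$.
\end{proof}

We next put coordinates on $\cP$. An element of $\cP$ is a distribution in $\xi,x\in R/t^K$ and $x^k\in t^{-M}R/t^MR$ for $k\ge3$, where $M$ and $K\ge2M$ are large. Write it as
\[
|x_0|^{-M(n-2)}\,\Psi(x,y,w),\qquad w=(x^3/x,\dots,x^n/x).
\]
The factor in front makes $\Psi$ compatible with increasing $M$. The distribution $\Psi$ is tempered on $\{x_0\ne0\}$, and $y_0$ stays in a compact subset of $\R^*$ on its support. Every such $\Psi$ occurs, since $|x_0|^{-1}=O(|\xi_0|)$ there.

An element $a\in R^*$ acts by $\Psi(x/a,y,w)$. So $\cP\cap\cD^\chi$ consists of the distributions $\chi(x)\psi(y,w)$. Let $\delta_R(w)$ be the product of the $\delta(w^k_i)$ with $i<0$. Then
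\[
\eta_\chi=\chi(x)\,\delta(y_0-1)\,\delta_R(w)
\]
is a nonzero vector of $\cD^\chi$ for every $\chi\in\fX$.

For $k\ge3$ the element $1+bE_{k2}$ translates $w^k$ by $b$. The torus acts by
\begin{equation}\label{torus}
\diag(a_1,\dots,a_n):\ \Psi_1(x,y)\,\delta_R(w)\longmapsto\Psi_1(x/a_2,\ ya_1/a_2)\,\delta_R(w)\qquad(a_u\in R^*).
\end{equation}

Finally, let $\gamma$ be one of the variables, ranging over an abelian Lie group. For test functions $\varphi,\psi$ we have
\begin{equation}\label{rankone}
\psi(\gamma)\int\varphi(\gamma')\Psi(\gamma',\cdot)\,d\gamma'=\int\psi(\gamma)\varphi(\gamma b)\Psi(\gamma b,\cdot)\,db ,
\end{equation}
where $b$ runs over a compact set. So if a closed space contains $\Psi$ and is stable under translations and test functions of $\gamma$, then it contains the left side.

\section{The Regular Vectors Generate}

In this section we prove the following.

\begin{prop}\label{dense}
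Let $\chi\in\fX$, and assume that $n\ge3$ or that $\chi$ is not integral. A submodule of $\cD^\chi$ that contains all regular vectors of $\cD^\chi$ is equal to $\cD^\chi$.
\end{prop}

The difficulty is that an eigendistribution on an open set need not extend to an eigendistribution on its closure. We show that the obstruction lies in a space of countable dimension. The next lemma shows that such an obstruction is harmless.

\begin{lemma}\label{count}
Let $q:W\to W'$ be a continuous linear map of DFS spaces whose image has at most countable codimension. If $W_1\subset W$ is a closed subspace containing $\ker q$, and $q(W_1)$ is dense, then $W_1=W$.
\end{lemma}

\begin{proof}
Give an algebraic complement $W''$ of the image its finest locally convex topology. The continuous bijection $(W/\ker q)\oplus W''\to W'$ of DFS spaces is an isomorphism. Hence $q(W_1)$ is closed, and so it equals $W'$.
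\end{proof}

Put $D_m=J_m-c_m$ for $m\ge0$. Let $W$ be a space on which the $D_m$ act and commute, with almost all of them killing any given vector. Let $\rH^0(W)$ be their common kernel. Let $\rH^1(W)$ be the space of finitely supported families $(v_m)$ with $D_mv_l=D_lv_m$, modulo the families $(D_mv)$. A short exact sequence of such spaces gives the usual exact sequence of three $\rH^0$ terms and three $\rH^1$ terms.

A \emph{box} $I$ is a list of integer intervals $[a_u,b_u)$ with $a_u\le b_u$, one for each coordinate. Let $V_I=\bigoplus_ut^{a_u}R/t^{b_u}R$. We identify $\cS'(V_I)$ with the subspace of $\cD$ killed by the $x^u_i$ with $i<a_u$ and the $\partial^u_i$ with $i\ge b_u$. Call $\partial^u_i$ for $i<a_u$, and $x^u_i$ for $i\ge b_u$, the \emph{outer operators}. Put
\[
X_I=\bigoplus_{\mathfrak m}\mathfrak m\,\cS'(V_I)\subset\cD ,
\]
where $\mathfrak m$ runs over the monomials in the outer operators. With the direct sum topology this is a DFS space, and the $J_m$ act on it continuously. Signed permutation matrices in $G$ permute the sides. The Fourier transform of Section 3 takes boxes to boxes with the same side lengths, so we may use $\xi$ as the first coordinate.

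Suppose that the second side is a longest one and has length $\ell\ge1$. Put $\alpha=a_1$ and $\beta=a_2$, and let $I'$ be obtained by replacing $a_2$ with $a_2+1$. The space $X_{I'}$ consists of the vectors of $X_I$ supported on $x_\beta=0$. So we have an exact sequence
\begin{equation}\label{ses}
0\to X_{I'}\to X_I\to Y\to0,\qquad Y=\bigoplus_{\mathfrak m}\mathfrak m\,\cS'(U).
\end{equation}
Here $U=\{x_\beta\ne0\}\subset V_I$, and $\cS'(U)$ is the dual of the Schwartz functions flat along $x_\beta=0$. If the first side is nonempty, let $Y^{\reg}\subset Y$ consist of the vectors on whose support $\xi_\alpha x_\beta$ stays in a compact subset of $\R^*$. Extension by zero identifies $Y^{\reg}$ with $X_I\cap\cR_{\alpha,\beta}$.

\begin{lemma}\label{acyclic}
We have $\rH^1(Y)=0$. If the first side is nonempty, then $\rH^0(Y^{\reg})$ is dense in $\rH^0(Y)$.
\end{lemma}

\begin{proof}
First consider $Y_0=\cS'(U)[x_i:i\ge b_2]$. Write $x=t^\beta e$ with $e=x_\beta\exp(\sum_{m\ge1}u_mt^m)$, and replace the other coordinates by $e\xi$ and $x^k/e$. No side is longer than $\ell$, so the new coordinates involve only $x_\beta,u_1,\dots,u_{\ell-1}$ and the old ones. The change is polynomial in both directions once $x_\beta$ is inverted. It gives
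\[
Y_0=\cS'(\R^*\times\R^{\ell-1}\times\R^d)[u_\ell,u_{\ell+1},\dots],\qquad J_m=-\frac{\partial}{\partial u_m}\ \ (m\ge1),\qquad J_0=-x_\beta\frac{\partial}{\partial x_\beta}+\text{const}.
\]

Each $D_m$ now acts in a single variable and has a right inverse acting in that variable alone. For $m\ge\ell$ this is clear on $\C[u_m]$. For $m<\ell$ it holds because the transpose, on $\cS(\R)$ or $\cS(\R^*)$, is injective with closed range of finite codimension. A given cocycle involves only finitely many of the $u_m$. Using the right inverses, we remove its components one after another by subtracting coboundaries. Thus $\rH^1(Y_0)=0$.

If the first side is nonempty, $\xi_\alpha x_\beta$ is one of the coordinates of $\R^d$. The right inverses then preserve $Y_0^{\reg}=Y_0\cap Y^{\reg}$, so $\rH^1(Y_0^{\reg})=0$ as well. The space $\rH^0(Y_0)$ is either zero or $\cS'(\R^d)^2$, with one copy for each sign of $x_\beta$. Test functions supported off a hyperplane are dense in $\cS'(\R^d)$, so $\rH^0(Y_0^{\reg})$ is dense in $\rH^0(Y_0)$. All of this holds for any value of $c_0$.

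Now give $\partial^u_i$ the weight $a_u-i$ and $x^u_i$ the weight $i-b_u+1$. List by nondecreasing weight the monomials $\mathfrak m_0=1,\mathfrak m_1,\dots$ in the outer operators other than the $x_i$ with $i\ge b_2$. Put $Y_k=\bigoplus_{l\le k}\mathfrak m_lY_0$. We have $[J_m,\partial^u_i]=\pm\partial^u_{i+m}$ and $[J_m,x^u_i]=\mp x^u_{i-m}$. So commutation with $J_m$ lowers weights if $m>0$, and multiplies each monomial by an integer if $m=0$. Hence $Y_k$ is stable under the $D_m$, and $Y_k/Y_{k-1}$ is $Y_0$ with $c_0$ shifted. The same holds for the regular parts.

By induction, $\rH^1(Y_k)=\rH^1(Y^{\reg}_k)=0$. Consequently $\rH^0(Y_k)\to\rH^0(Y_k/Y_{k-1})$ is surjective, and so is the corresponding map of regular parts. Lemma \ref{count} and induction show that $\rH^0(Y_k^{\reg})$ is dense in $\rH^0(Y_k)$. Since $Y=\bigcup Y_k$, the lemma follows.
\end{proof}

\begin{lemma}\label{H1}
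For every box $I$, the dimension of $\rH^1(X_I)$ is at most countable.
\end{lemma}

\begin{proof}
If all sides are empty, $X_I$ itself has countable dimension. Otherwise, move a longest side to the second place. By \eqref{ses} and Lemma \ref{acyclic}, $\rH^1(X_{I'})$ maps onto $\rH^1(X_I)$. Now use induction on the total length.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dense}]
Let $N$ be the smallest submodule containing the regular vectors of $\rH^0(\cD)$. It suffices to show that $N=\rH^0(\cD)$. Indeed, $\cD^\chi$ is an eigenspace of $-1\in R^*$ on $\rH^0(\cD)$, and the projection onto it commutes with $G$ and preserves regular vectors.

We show that $\rH^0(X_I)\subset N$ for every box of positive total length whose side lengths differ by at most one. These spaces exhaust $\rH^0(\cD)$. We use induction on the total length.

Suppose that the total length is at least two. Then two sides are nonempty. After a permutation, the second side is longest and the first is nonempty. By Lemma \ref{H1}, the map $\rH^0(X_I)\to\rH^0(Y)$ has cokernel of at most countable dimension. Its kernel $\rH^0(X_{I'})$ lies in $N$ by induction. The image of $N\cap X_I$ contains $\rH^0(Y^{\reg})$, which is dense. Lemma \ref{count} gives $\rH^0(X_I)\subset N$.

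Suppose that the total length is one, and let $0\ne\eta\in\rH^0(X_I)$. Put $\alpha=a_1$, $\beta=a_2$ and $j=\alpha+\beta$ after the permutations below. If $n\ge3$, we may assume that the first two sides are empty. Then $\eta$ is a polynomial in $\xi_\alpha$ and $x_\beta$.

If $n=2$, we may assume that the first side is empty. The $J_m$ with $m>0$ kill $\cS'(V_I)$ and lower weights, so they are locally nilpotent on $X_I$. Hence $c_m=0$ for $m>0$, and then $c_0\notin\Z$ by hypothesis. The coefficients of $\eta$ in $\cS'(V_I)=\cS'(\R)$ are therefore homogeneous of non-integral degree.

In both cases $\eta$ is a finite sum of terms $\phi(\xi_\alpha)\phi'(x_\beta)\eta'$. Here $\eta'$ involves only the other variables, $\phi$ is a monomial, and $\phi'$ is a monomial or $(\pm x_\beta)_+^c$ with $c\notin\Z$. Write $y_j=\xi_\alpha x_\beta+\mathfrak n$. The operator $\mathfrak n$ involves only the other variables and is locally nilpotent. For $\kappa\in C_c^\infty(\R^*)$ the vector $\kappa(y_j)\eta$ is regular, so it lies in $N$. Let $\kappa$ tend to $|\cdot|^s$ with $\re s$ large. By Taylor's formula and dominated convergence, $N$ contains the sum of the terms
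\[
\sum_k\binom sk\,\big(|\xi_\alpha|^s\xi_\alpha^{-k}\phi\big)\,\big(|x_\beta|^sx_\beta^{-k}\phi'\big)\,\mathfrak n^k\eta' .
\]
The distributions $|u|^su^l$ with $l\in\Z$, and $u_+^{s+c}$ with $c\notin\Z$, are meromorphic in $s$ and regular at $s=0$. So this family continues to $s=0$, where its value is $\eta$. Every functional that kills $N$ kills the whole family. Hence $\eta\in N$.
\end{proof}

\section{A Tauberian Lemma}

Let $\Gamma=(R/t^K)^*$, with coordinates $\operatorname{sgn}a_0$, $\rho=\log|a_0|$ and $u=(u_1,\dots,u_d)$, where $d=K-1$. The space $\cS(\Gamma)$ consists of the functions whose derivatives are all $O(e^{-k|\rho|}(1+|u|)^{-k})$ for every $k$. It is an algebra under convolution. The characters that lie in $\cS'(\Gamma)$ are the elements of $\fX$ trivial on $1+t^KR$.

The proof below uses Carleman's transform \cite{C}, as is customary for Beurling algebras on the line \cite{He}. We need a version with parameters.

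\begin{lemma}\label{tauber}
Every nonzero closed translation invariant subspace $\cN_0\subset\cS'(\Gamma)^r$ contains $v\otimes\chi$ for some $0\ne v\in\C^r$ and some character $\chi$.
\end{lemma}

\begin{proof}
Decomposing under $\pm1$, we may replace $\Gamma$ by its identity component. Let $\mathcal I$ be the set of $f\in\cS(\Gamma)^r$ with $\sum f_k*\phi_k=0$ for all $\phi\in\cN_0$. By the Hahn--Banach theorem, $\cN_0$ is the set of all solutions of these equations.

Suppose that $\cN_0$ contains no $v\otimes\chi$. Then at every character the transforms of the elements of $\mathcal I$ span $\C^r$. So the transforms of the $r\times r$ determinants formed from $\mathcal I$ have no common zero. By Cramer's rule these determinants kill every component of every element of $\cN_0$. It is therefore enough to show that $\phi\in\cS'(\Gamma)$ is zero if the transforms of the ideal $\mathfrak a=\{f\mid f*\phi=0\}$ have no common zero.

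Take the Fourier transform in $u$, with dual variable $\omega$, and put $\hat f(s,\omega)=\int f(\rho,\omega)e^{-s\rho}d\rho$. We may convolve $\phi$ with a test function of $\rho$, and multiply it by a test function of $\omega$ supported in a closed ball $Q$. Then $\phi$ is a continuous function of $\rho$ with values in the Banach space of distributions supported in $Q$ and bounded on $C^k$, for some $k$. Also $\|\phi(\rho)\|=O(e^{b|\rho|})$ for some $b>0$. Define
\[
\Phi(s)=\int_0^\infty\phi(\rho)e^{-s\rho}d\rho\quad(\re s>b),\qquad \Phi(s)=-\int_{-\infty}^0\phi(\rho)e^{-s\rho}d\rho\quad(\re s<-b).
\]

For $f\in\mathfrak a$, the function $h_f=f*(\phi1_{\rho>0})=-f*(\phi1_{\rho<0})$ decays faster than every exponential at both ends. So $\hat h_f$ is entire and bounded on vertical strips, and $\hat f\Phi=\hat h_f$ for $|\re s|>b$. By continuation, $\hat f\hat h_g=\hat g\hat h_f$ everywhere for $f,g\in\mathfrak a$. For each $s_0$, some finite sum $f=\sum\overline{\hat f_i(s_0,\omega)}f_i$ with $f_i\in\mathfrak a$ has $\hat f(s_0,\cdot)$ nowhere zero on $Q$, and this $f$ lies in $\mathfrak a$. Hence $\Phi$ extends to an entire function, with $\hat f\Phi=\hat h_f$ for all $f\in\mathfrak a$.

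We now bound $\Phi$ on the strip $|\re s|\le b+1$. Let $\varrho=2b+20$. Fix $f\in\mathfrak a$ with $\hat f(0,\cdot)$ nowhere zero on $Q$, scaled so that $|\hat f|\le1$ for $|\re s|\le b+2+\varrho$. For $\omega\in Q$, the function $\upsilon(s)=-\log|\hat f(s,\omega)|$ is nonnegative and superharmonic in this wider strip, and $\upsilon(0)$ is bounded uniformly in $\omega$.

Let $m(s)$ be the mean of $\upsilon$ over the disc of radius $\varrho$ about $s$. Means decrease as the radius grows. So $m(0)\le\upsilon(0)$, and $m(s')\le(1+1/\varrho)^2m(s)$ when $s,s'$ lie in the narrow strip and $|s-s'|\le1$. Thus for each $s_0$ in the narrow strip there is $s_1$ with
\[
|s_1-s_0|\le1,\qquad \upsilon(s_1)\le\varrho^2m(s_0)=O(e^{2|s_0|/\varrho}).
\]

We apply Cartan's minimum modulus theorem \cite[Chapter I, Theorem 11]{L}. If $g$ is holomorphic and $|g|\le1$ on $|s-s_1|\le6e$, it gives $-\log|g(s)|\le-M_0\log|g(s_1)|$ for $|s-s_1|\le3$, outside discs whose radii have sum less than $1/2$. Here $M_0$ is an absolute constant. So for each $\omega\in Q$ there is a circle about $s_0$, of radius between $1$ and $2$, on which
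\[
|\hat f(s,\omega)|\ge\varepsilon:=\exp(-Me^{2|s_0|/\varrho}).
\]
The constant $M$ is independent of $s_0$ and $\omega$.

The $\omega$-derivatives of $\hat f$ are bounded on vertical strips. So on the same circle $|\hat f|\ge\varepsilon/2$ throughout a ball about $\omega$ of radius comparable to $\varepsilon$. Choose a partition of unity $\theta_i$ on $Q$ subordinate to $O(\varepsilon^{-d})$ such balls, with $j$-th derivatives $O(\varepsilon^{-j})$. On the circle belonging to $\theta_i$, the vector $\theta_i\Phi=(\theta_i/\hat f)\hat h_f$ has norm $O(\varepsilon^{-k-1})$. The maximum principle gives the same bound at $s_0$. Summing over $i$,
\[
\|\Phi(s_0)\|=O(\varepsilon^{-k-d-1})\le\exp(M'e^{2|s_0|/\varrho}).
\]

Now $\Phi$ is bounded for $|\re s|\ge b+1$, and $2/\varrho<\pi/(2b+2)$. By the Phragm\'en--Lindel\"of theorem, $\Phi$ is bounded on the strip as well. It tends to $0$ as $s\to+\infty$, so $\Phi=0$ by Liouville's theorem. Hence $\phi=0$.
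\end{proof}

\section{Howe Duality for $n\ge3$}

Assume that $n\ge3$. The matrix $\diag(t^k,t^l,t^{-k-l},1,\dots,1)$ carries $\cR_{\alpha,\beta}$ to $\cR_{\alpha-k,\beta+l}$, and likewise for $\cR^0_{\alpha,\beta}$ and $\cP_{\alpha,\beta}$. So $G$ permutes these spaces transitively.

\begin{lemma}\label{key}
Let $N\subset\cD$ be a submodule and $\cH_1\subset\cH$ a subspace with $N\cap(\cH_1\otimes\cP)\ne0$. Then $p\,(\cP\cap\cD^\chi)\subset N$ for some $\chi\in\fX$ and some $0\ne p\in\cH_1$.
\end{lemma}

\begin{proof}
Choose linearly independent $p_1,\dots,p_r\in\cH_1$ such that
\[
\cN=\Big\{\Psi\in\cP^r\ \Big|\ \sum p_k\Psi_k\in N\Big\}
\]
is nonzero. The $p_k$ commute with $G$, so $\cN$ is stable under translations of $w$. It is also stable under multiplication by test functions of $(y,w)$ on $\{y_0\ne0\}$, because these are test functions of $(y,yw)$. Passing to limits, the same holds for test functions of $y$ alone or of $w$ alone.

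Let $0\ne\Psi\in\cN$. Apply \eqref{rankone} to $w$. We obtain $\Psi_1(x,y)\ne0$ such that $\Psi_1(x,y)\psi_2(w)\in\cN$ for all test functions $\psi_2$. The same $\Psi_1$ serves when $M$ is increased. By density we may take any tempered $\psi_2$, in particular $\delta_R(w)$.

On vectors of the form $\Psi_1\delta_R(w)$, the torus of $SL_n(R)$ translates $x$ and $y$ independently, by \eqref{torus}. Apply \eqref{rankone} to $y$. We obtain $\phi(x)\ne0$ such that $\phi(x)\psi_1(y)\delta_R(w)\in\cN$ for all $\psi_1$. Hence, for some $K$,
\[
\cN_0=\{\phi\in\cS'((R/t^K)^*)^r\mid \phi(x)\,\delta(y_0-1)\,\delta_R(w)\in\cN\}
\]
is nonzero. It is closed and translation invariant, so it contains some $v\otimes\chi$ by Lemma \ref{tauber}.

Repeating the two applications of \eqref{rankone} gives $v\,\chi(x)\psi_1(y)\psi_2(w)\in\cN$ for all test functions $\psi_1,\psi_2$. Such products span a dense subspace of $v\otimes(\cP\cap\cD^\chi)$. Take $p=\sum v_kp_k$.
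\end{proof}

To treat $\cS_\lambda$ we need to lift regular vectors from its dual $\cD/\tau\cD$. Recall that $\tau=T-\lambda^{-1}$.

\begin{lemma}\label{tau}
\begin{enumerate}
\item $\cR_{\alpha,\beta}\cap\tau\cD=0$.
\item Let $\eta\in\cE_{\alpha,\beta}$, and suppose that $\kappa(y_{\alpha+\beta})\eta\in\tau\cD$ for all $\kappa\in C_c^\infty(\R^*)$. Then $\eta\in\cE_{\alpha+1,\beta}+\tau\cD$.
\item A submodule $N\supsetneq\tau\cD$ contains a nonzero vector of $\cH_0\otimes\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $\tau$ is injective and commutes with functions of the $y_i$. So $\tau\eta\in\cR_j$ implies $\eta\in\cR_j$. If $\eta\ne0$, then $\tau\eta$ has at least two nonzero components in \eqref{dec}.

(2) By (1), all $\kappa(y_{\alpha+\beta})\eta$ vanish. So $(\xi_\alpha x_\beta)^k\eta=0$ for some $k$. Apply to $\xi_\alpha^k\eta$ a right inverse of multiplication by $\xi_\alpha^k$ that acts in the variable $\xi_\alpha$ alone, and call the result $\eta_2$. Then $\eta_2\in\cE_{\alpha,\beta+1}$ and $\eta-\eta_2\in\cE_{\alpha+1,\beta}$. Modulo $\tau\cD$, the vector $\eta_2$ equals $\lambda^{-1}T^{-1}\eta_2$, which lies in $\cE_{\alpha+1,\beta}$.

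(3) Suppose that $N\cap\cR_{\alpha,\beta}=0$ for all $\alpha,\beta$. Repeated use of (2) shows that every class $v\in N/\tau\cD$ has representatives in spaces $\cE_{\alpha,\beta}$ with $\alpha+\beta$ arbitrarily large. So every $y_i$ acts nilpotently on $v$.

Let $v\ne0$ and let $m$ be large. The operators $e=E_{21}(m)$, $f=E_{12}(-m)$ and $h=(E_{22}-E_{11})(0)-m$ form an $\mathfrak{sl}_2$-triple. We have $ev=0$, and $f^kv=0$ for some $k$. Hence
\[
0=e^kf^kv=k!\,h(h-1)\cdots(h-k+1)v .
\]
So $v$ is a finite sum of eigenvectors of $(E_{22}-E_{11})(0)$ with eigenvalues at least $m$. This cannot hold for all large $m$.

Thus some $N\cap\cR_{\alpha,\beta}$ is nonzero, and by transitivity $N\cap\cR_{0,0}\ne0$. Applying the $C_m$ gives a nonzero vector of $N$ in $\cR^0_{0,0}=\cH_0\otimes\cP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We prove the dual statements.

(1) Let $N\subset\cD^\chi$ be a nonzero submodule. By Lemma \ref{regular} and the action of the torus, $N$ meets $\cR_0^0=\cH\otimes\cP$ nontrivially. Lemma \ref{key} gives $p(\cP\cap\cD^{\chi'})\subset N$ for some $p\ne0$ and $\chi'$. By Lemma \ref{fock}, $p$ is a multiple of some $T^k$. So $N$ contains $\cP_{-k,k}\cap\cD^\chi$, and by transitivity it contains all pure vectors of $\cD^\chi$. It then contains all regular vectors of $\cD^\chi$, by Lemma \ref{regular}(3). Proposition \ref{dense} gives $N=\cD^\chi$.

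(3) The vector $\eta_\chi$ has the following properties.
\begin{itemize}
\item It is killed by $y_0-1$, by the $y_i$ with $i<0$, and by the coefficients of negative degree of the $\xi x^k$.
\item It is fixed by the translations of $w$ by $R^{n-2}$.
\item The element $\diag(a_1,\dots,a_n)\in SL_n(R)$ multiplies it by $\chi(a_2)^{-1}$ whenever $a_1/a_2\in1+tR$.
\end{itemize}
These properties are preserved by $G$-maps. Within $\cP$ they characterize $\C\eta_\chi$. Indeed, the conditions on $w$ give the form $\Psi_1(x,y)\delta_R(w)$, and then the equation $(y_0-1)\Psi_1=0$ and \eqref{torus} determine $\Psi_1$ up to a scalar.

Let $\Phi:\cD^\chi\to\cD$ be a $G$-map. Then $\Phi\eta_\chi\in\cR_0^0=\cH\otimes\cP$. Its components with respect to a basis of $\cH$ have the properties above, so $\Phi\eta_\chi=p\eta_\chi$ for a unique $p\in\cH$. By (1), $\Phi=p$ on $\cD^\chi$.

Now let $\Phi:\cD^\chi\to\cD/\tau\cD$ be a $G$-map. The class $\Phi\eta_\chi$ has a representative in some $\cE_{-K,-K}$, and it is killed by the $y_i$ with $i<0$. By Lemma \ref{tau}(2) it has a representative in $\cE_{K,-K}$. Applying a multiple of $T^K$, and then a test function of $y_0$, we get a representative in $\cR_{0,0}$. This space embeds in $\cD/\tau\cD$, so the previous argument applies and gives $\Phi=p$ for a unique $p\in\cH_0$.

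For $p\ne0$, take $q$ as in Lemma \ref{fock}. The composite of the transposes of $q$ and $p$ is the natural map $\cS\to\Theta(\chi)$, so the transpose of $p$ is surjective. If $p\in\cH_0$, then $q$ commutes with $T$, and its transpose preserves $\cS_\lambda$. Surjectivity on $\cS_\lambda$ then follows from Theorem \ref{onto}.

(2) This follows from (3) and the last assertion of Lemma \ref{fock}.

(4) Let $N\subset\cD$ be a nonzero submodule. As in (1), $p\eta_\chi\in N$ for some $\chi$ and some $0\ne p\in\cH$. The set $\{\eta\in\cD^\chi\mid p\eta\in N\}$ is a nonzero submodule, so $p\cD^\chi\subset N$. If $N\supsetneq\tau\cD$, Lemma \ref{tau}(3) allows us to take $p\in\cH_0$. Passing to annihilators gives the first assertion. The second follows from it by the open mapping theorem.
\end{proof}

\section{The Case of $SL_2$}

Let $n=2$. Let $\sigma$ be the operator on $\cD$ that exchanges $\xi$ and $x$. It commutes with the operators \eqref{mult}. It also commutes with the $1+bE_{21}$, which take the same form after a Fourier transform in both variables. So $\sigma$ commutes with $G$. Moreover $\sigma a=a^{-1}\sigma$ for $a\in R^*$, and $\sigma T=T^{-1}\sigma$. Hence
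\begin{equation}\label{iso2}
\cD^{\chi'}\cong\cD^\chi\qquad\text{for }\chi'\in\chi^{\pm1}\nu^{2\Z}.
\end{equation}

Suppose that $\chi$ is integral. Then $\chi^{-1}=\chi\nu^{2c_0}$, so $T^{c_0}\sigma$ is an involution of $\cD^\chi$ commuting with $G$. It carries $\cP_{\alpha,\beta}$ to $\cP_{\beta-c_0,\alpha+c_0}$. Every $\cP_{\alpha,\beta}\cap\cD^\chi$ is nonzero, as \eqref{pure2} below shows. So the involution is not a scalar, and its two eigenspaces give the decomposition in Theorem \ref{two}.

If also $\chi(-1)=1$, the involution commutes with $\diag(1,-1)$, and hence with every $g\in GL_2(F)$ with $\det g\in R^*$. So the decomposition is not merely an effect of passing from $GL_2$ to $SL_2$.

For non-integral $\chi$, the torus of $SL_2$ is too small for the argument of Section 6. We use a Virasoro algebra instead. The formula that produces it is an instance of Adamovi\'c's realization of $\widehat{\mathfrak{sl}}_2$ \cite{A}.

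Put $H=E_{11}-E_{22}$. On $\cR_j$ define $\cJ_m=J_m+A_m-B_m$. By \eqref{heis} and \eqref{hAB}, the $\cJ_m$ commute with $R^*$ and with all $J_l$, $H(l)$ and $C_l$, and
\[
[\cJ_m,\cJ_l]=[H(m),C_l]=2m\,\delta_{m+l,0}.
\]
Let $L_m$ be the modes of $L(z)=\frac14\no{\cJ(z)^2}$. They give an action of the Virasoro algebra with central charge $1$.

\begin{lemma}\label{wick}
On $\cR_j$ we have
\[
L=\no{E_{12}E_{21}}+\tfrac14\no{H^2}-\tfrac12\no{CH}-\tfrac14C^2+\tfrac12C'.
\]
Hence the $L_m$ preserve $N\cap\cR_j$ for every submodule $N$, and they commute with $G$-maps.
\end{lemma}

\begin{proof}
Put $\xi^*(z)=\sum z^{-i-1}\partial/\partial\xi_i$ and $x^*(z)=\sum z^{-i-1}\partial/\partial x_i$. The fields $\xi^{\pm1},x^{\pm1},\xi^*,x^*$ are mutually local, so they generate a vertex algebra \cite{K}. We have
\[
E_{11}=\no{\xi\xi^*},\quad E_{22}=-\no{xx^*},\quad E_{12}=-2\pi\ii\,\xi x,\quad E_{21}=(2\pi\ii)^{-1}\xi^*x^*.
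\]
Wick's theorem gives $\no{E_{12}E_{21}}=E_{11}E_{22}+\no{\xi'\xi^*}+\no{x'x^*}$.

Next use the identity
\[
(a_{(-1)}b)_{(-1)}c-a_{(-1)}b_{(-1)}c=\sum_{k\ge0}\big(a_{(-k-2)}b_{(k)}c+b_{(-k-2)}a_{(k)}c\big)
\]
with $(a,b,c)=(B,x,x^*)$. The only nonzero products on the right are $x_{(0)}x^*=-1$ and $B_{(1)}x^*=x^{-1}$. Since $x''/x=B'+B^2$, we obtain
\[
\no{x'x^*}=-\no{BE_{22}}+\tfrac12(B^2-B'),\qquad\text{and likewise}\qquad \no{\xi'\xi^*}=\no{AE_{11}}+\tfrac12(A^2-A').
\]
Substituting $E_{11}=(J+H)/2$ and $E_{22}=(J-H)/2$ gives the formula. On a given vector, each mode of its right side is a finite sum of products of elements of $\widehat{\mathfrak{sl}}_2$ and functions of the $y_i$. This gives the last assertion.
\end{proof}

For a finitely supported sequence $\mathbf c=(c_0,c_1,\dots)$, let $\cF(\mathbf c)=\C[\cJ_{-1},\cJ_{-2},\dots]$ be the module generated by a vector on which $\cJ_m=c_m$ for $m\ge0$. Call $\mathbf c$ integral if $c_0\in\Z$ and the other entries vanish. The next lemma is known (compare \cite{KR,LuZ}), and we include the short proof.

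\begin{lemma}\label{vir}
If $\mathbf c$ is not integral, then $\cF(\mathbf c)$ is irreducible under the $L_m$, and its isomorphism class determines $\mathbf c$ up to sign.
\end{lemma}

\begin{proof}
Let $r$ be the largest index with $c_r\ne0$. Suppose that $r=0$. Then $\cF(\mathbf c)$ has the character of the Verma module of lowest weight $c_0^2/4$. At central charge $1$, a Verma module is irreducible unless its lowest weight is $k^2/4$ with $k\in\Z$ \cite[Lecture 8]{KR}. So $\cF(\mathbf c)$ is this irreducible Verma module, and it determines $c_0^2$.

Suppose that $r\ge1$. Give $\cJ_{-m}$ degree $m$, and put $c_m=0$ for $m<0$. Then $\cJ_l-c_l$ is homogeneous of degree $-l$, and
\[
L_{l+r}=\tfrac14\sum_mc_mc_{l+r-m}+\tfrac12c_r(\cJ_l-c_l)+(\text{terms of degree less than }-l).
\]
So the leading terms of a nonzero invariant subspace span a space stable under all $\cJ_l-c_l$. This span is all of $\cF(\mathbf c)$, which proves irreducibility. For $k\ge r$, the only eigenvalue of $L_k$ is $\frac14\sum c_mc_{k-m}$. These numbers determine $r$ and $\pm\mathbf c$.
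\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
It remains to treat non-integral $\chi$. Let $\mathbf c$ be its sequence in \eqref{chi}, and write $\mathbf c+k$ for the sequence with $c_0$ replaced by $c_0+k$. Apply \eqref{SvN} with the pairs $(\cJ_m-c_m,\cJ_{-m})$ and $(C_m,H(-m))$ for $m>0$. This gives
\begin{equation}\label{dec2}
\cR_j\cap\cD^\chi=\bigoplus_{\alpha+\beta=j}\cF(\mathbf c+\alpha-\beta)\otimes\C[H(-1),H(-2),\dots]\otimes(\cP_{\alpha,\beta}\cap\cD^\chi).
\end{equation}
By Lemma \ref{vir}, the Virasoro modules $\cF(\mathbf c+\alpha-\beta)$ in this sum are irreducible and pairwise inequivalent. They have countable dimension, so their endomorphisms are scalars. It follows that every Virasoro submodule of \eqref{dec2} is the sum of its intersections with the summands, and is stable under the $\cJ_m$.

Let $N\subset\cD^\chi$ be a nonzero submodule. By Lemmas \ref{regular}(1) and \ref{wick}, the preceding remark applies to each $N\cap\cR_j$, and one of these spaces is nonzero. So $N$ contains a nonzero pure vector. Also, if $N$ contains all pure vectors of $\cD^\chi$, then it contains all regular ones, and $N=\cD^\chi$ by Proposition \ref{dense}. We must therefore pass from one pure vector to all of them.

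Put $j=\alpha+\beta$, $e=t^{-\beta}x$ and $\chi_1=\chi\nu^{\beta-\alpha}$. As distributions on $t^\alpha R\times t^\beta R$, the elements of $\cP_{\alpha,\beta}\cap\cD^\chi$ are the products
\begin{equation}\label{pure2}
\chi_1(e)\,\psi(y).
\end{equation}
Suppose that $N$ contains a nonzero one. The matrices $\diag(a,a^{-1})$, $a\in R^*$, multiply $y$ by all units with positive constant term. By \eqref{rankone}, there is a sign $\epsilon$ such that $N$ contains \eqref{pure2} for all $\psi$ supported in $\{\epsilon y_j>0\}$. Taking limits, we see that for $\re s$ large $N$ contains
\begin{equation}\label{family}
\chi_1(e)\,(\epsilon\xi_\alpha x_\beta)_+^s=\sum_{\epsilon'=\pm1}(\epsilon\epsilon'\xi_\alpha)_+^s\cdot\chi_1(e)\,(\epsilon'x_\beta)_+^s .
\end{equation}

The distribution $\chi_1(e)(\epsilon'x_\beta)_+^s$ continues meromorphically in $s$ and is regular at $s=-1$. If $c_m=0$ for all $m>0$, this holds because $c_0\notin\Z$. Otherwise let $c_r$ be the last nonzero entry. Then
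\[
\frac{\partial}{\partial x_{\beta+r}}\Big(\chi_1(e)(\epsilon'x_\beta)_+^{s+1}\Big)=-\epsilon'c_r\,\chi_1(e)(\epsilon'x_\beta)_+^{s},
\]
so the continuation is entire.

The residue of \eqref{family} at $s=-1$ lies in $N$. It is $\delta(\xi_\alpha)\otimes\zeta(x)$, where $\zeta=\chi_1(e)|x_\beta|^{-1}$ away from $x_\beta=0$. On this vector $y_{j+1}$ acts as $\xi_{\alpha+1}x_\beta$. Multiplying by test functions of $y_{j+1}$ gives nonzero vectors of $N\cap\cP_{\alpha+1,\beta}$ for both signs of $y_{j+1}$. By \eqref{rankone} again, $N\supset\cP_{\alpha+1,\beta}\cap\cD^\chi$.

The same argument for $\sigma N$ gives $N\supset\cP_{\alpha,\beta+1}\cap\cD^\chi$. The matrix $\diag(t,t^{-1})$ moves $(\alpha,\beta)$ to $(\alpha-1,\beta-1)$. These three moves generate $\Z^2$ as a semigroup. So $N$ contains all pure vectors of $\cD^\chi$, and $\cD^\chi$ is irreducible.

Finally, let $\Phi:\cD^\chi\to\cD^{\chi'}$ be a nonzero $G$-map, with $\chi'$ non-integral. It is injective, and the action of $-I_2$ shows that $\chi'(-1)=\chi(-1)$. By Lemma \ref{wick}, $\Phi$ embeds $\cF(\mathbf c)$ in $\cR_0\cap\cD^{\chi'}$. Then \eqref{dec2} and Lemma \ref{vir} give $\chi'\in\chi^{\pm1}\nu^{2\Z}$.

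By \eqref{iso2} we may now assume that $\chi'=\chi$. Then $\Phi$ preserves the isotypic summands in \eqref{dec2} and commutes with the $\cJ_m$ and the $C_m$. So it preserves $\cP\cap\cD^\chi$. The vector $\Phi\eta_\chi=\chi(x)\psi(y)$ is killed by $y_0-1$, and by \eqref{torus} the distribution $\psi$ is invariant under $1+tR$. Hence $\Phi\eta_\chi\in\C\eta_\chi$, and $\Phi$ is a scalar by irreducibility.
\end{proof}

\end{document}
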